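\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Car}{\mathsf{C}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\id}{\textup{id}}
\newcommand{\red}{\textup{red}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
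\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gr}{gr}

\title{On finite categories of schemes and of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of characteristic zero, we give an algorithm that decides whether finitely many morphisms of schemes of finite type, dominant rational maps, or constructible maps generate a finite category. In characteristic $p$, it decides whether the category is finite with all periods prime to $p$. We remove the restriction on periods for proper schemes of any dimension, in dimension at most two, and for birational groups preserving a non-exact volume form. We also prove a polynomial bound for the degrees of words in a finite group of birational transformations.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}
\subsection{\unskip}
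Whang \cite{whang}, extending a theorem of Jacob \cite{jacob} on matrices, found an algorithm to test whether finitely many morphisms generate a finite category. His theorem has three hypotheses: the objects are reduced and irreducible, the maps are regular everywhere, and the field has characteristic zero. We remove the first two, and we weaken the third.

By a \emph{system} we mean a finite collection of objects and arrows of one of the following types, over an algebraically closed field $k$.
\begin{enumerate}
\item[(S)] Separated schemes of finite type, and morphisms.
\item[(R)] Irreducible varieties, and dominant rational maps.
\item[(C)] Varieties, possibly reducible, and constructible maps.
\end{enumerate}
A map $X(k)\to Y(k)$ is \emph{constructible} if $X$ has a finite partition into locally closed subvarieties on each of which the map is a morphism. A finite category is \emph{tame} if each of its endomorphisms $w$ satisfies $w^a=w^{a+b}$ for some $a\geq0$ and some $b\geq1$ invertible in $k$. In characteristic zero every finite category is tame.

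\begin{theorem}\label{main}
Let $k$ have any characteristic. There is an algorithm that decides whether an explicit system of type \textup{(S)}, \textup{(R)} or \textup{(C)} generates a finite tame category. In particular, in characteristic zero, finiteness is decidable for all three types.
\end{theorem}

Base change of fields is faithful, so this contains \cite[Theorem 1.1]{whang}. It also decides the finiteness of finitely generated subgroups of the Cremona groups in characteristic zero, by a single algorithm for all dimensions. The proof in \cite{whang} uses the torsionfree subgroups of finite index constructed by Bass--Lubotzky \cite{bl}. That construction does not apply to a birational group, which acts only partially on the points over a finite field. We count points under this partial action and then apply theorems of Gromov and Hrushovski.

Elements of order $p$ in characteristic $p$ require other methods, because they can be tangent to the identity to any order.

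\begin{theorem}\label{wild}
Let $k$ have characteristic $p>0$. Finiteness is decidable for:
\begin{enumerate}
\item[(a)] categories generated by explicit systems of type \textup{(S)} in which each object is proper or has dimension at most $2$;
\item[(b)] categories generated by explicit systems of type \textup{(R)} or \textup{(C)} in which each object has dimension at most $2$;
\item[(c)] explicit finitely generated groups $G\leq\Bir(V)$, with $V$ of any dimension, such that some non-exact rational form of top degree on $V$ has a finite $G$-orbit.
\end{enumerate}
\end{theorem}

Part (c) applies, for example, to Cremona transformations preserving the form $dx_1\wedge\dots\wedge dx_n/(x_1\cdots x_n)$ up to sign, such as cluster transformations. One ingredient of Theorem \ref{wild} is an inequality that holds in every dimension and characteristic. For an irreducible projective variety $V$ of dimension $n\geq1$ with an ample divisor $H$, put $\deg g=(g^*H\cdot H^{n-1})/(H^n)$ for $g\in\Bir(V)$.

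\begin{theorem}\label{degree}
Let $G\leq\Bir(V)$ be a finite group, generated by a symmetric set $\Sigma\ni1$ whose elements have degree at most $D$. If $g$ is a product of $r\geq1$ elements of $\Sigma$, then
$$\deg g\leq(4n^2Dr^2)^{n-1}.$$
\end{theorem}

The statement one would most like is Theorem \ref{main} without the word ``tame''. We do not prove this, even for polynomial automorphisms of $\A^3$ over $\F_p$. What remains is to recognize the infinite birational groups of dimension at least $3$ that satisfy the bound of Theorem \ref{degree} and are not covered by Theorem \ref{wild}.

Our results have the following dynamical form.

\begin{corollary}\label{orbits}
Let $M$ be a finitely generated monoid of constructible self-maps of a variety $X/k$. Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $k$. Then $M$ is finite if and only if all of its orbits in $X(\Omega)$ are finite. For explicit $M$, this condition is decidable if $k$ has characteristic zero or $\dim X\leq2$.
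\end{corollary}

We mention the closest related work. Detinko--Flannery--O'Brien \cite{dfo} give finiteness tests for matrix groups in positive characteristic. Over finitely generated fields of characteristic zero, the finite subgroups of $\Bir(V)$ have bounded order by Prokhorov--Shramov \cite{ps} and Birkar \cite{birkar}, but we know of no algorithm computing such a bound in general. For Cremona groups, Haution \cite{haution} bounds the contribution of each prime explicitly, and Zaitsev \cite{zaitsev} gives an explicit bound in dimension three over $\Q$. The partial action on points over finite fields is taken from Cornulier's proof that Cremona groups are sofic \cite{cornulier}. The idea of deriving recursive degree estimates from Siu's inequality comes from Dang \cite{dang} and Xie \cite{xie}. Our treatment of surfaces rests on Diller--Favre \cite{df} and Lonjou--Przytycki--Urech \cite{lpu}.

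Section \ref{sect:2} states the results that we quote. Section \ref{sect:3} reduces the problem to groups and proves Theorem \ref{main}. Theorems \ref{wild} and \ref{degree} are proved in Section \ref{sect:4}, and Corollary \ref{orbits} in Section \ref{sect:5}.

\section{Background}\label{sect:2}
\subsection{Notations}
A variety is a reduced separated scheme of finite type over a field. We identify a variety over $k$ with its set of $k$-points. The category generated by a system $S$ is written $\langle S\rangle$. A \emph{path-component} of $S$ consists of a maximal set of objects that can all be reached from one another, together with the arrows between them. For a rational map $\delta$, we write $\dom\delta$ for the largest open set on which it is a morphism.

\subsection{Matrices, growth and Frobenius}
\begin{theorem}[\cite{jacob,mz}]\label{linear}
It is decidable whether finitely many explicit square matrices over a field generate a finite monoid.
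\end{theorem}

This holds in every characteristic. Indeed, by \cite{mz} an infinite finitely generated matrix monoid contains a matrix with infinitely many powers, and such a matrix can be recognized from its minimal polynomial.

\begin{theorem}[Gromov \cite{gromov}]\label{gromov}
A finitely generated group of polynomial growth has a nilpotent subgroup of finite index. In particular, if it is torsion then it is finite.
\end{theorem}

\begin{theorem}[Hrushovski; see \cite{varshavsky}]\label{hrushovski}
Let $Y$ be an irreducible variety over $\bar\F_q$ that is defined over $\F_q$, with Frobenius morphism $\phi_q$. Let $U\subseteq Y$ be open and $g:U\to Y$ a dominant morphism. Then $g(y)=\phi_q^j(y)$ for some $y\in U(\bar\F_q)$ and some $j\geq1$.
\end{theorem}

The use of Theorem \ref{hrushovski} to find periodic points goes back to \cite{fakhruddin}.

\subsection{Intersection numbers and surfaces}
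On an irreducible projective variety of dimension $b\geq2$, nef real divisor classes satisfy
\begin{align}
(x^2z_1\cdots z_{b-2})\,(y^2z_1\cdots z_{b-2})&\leq(xyz_1\cdots z_{b-2})^2,\label{kt}\\
(y^b)\,(xz_1\cdots z_{b-1})&\leq b\,(xy^{b-1})\,(yz_1\cdots z_{b-1}).\label{siu}
\end{align}
The first is the Khovanskii--Teissier inequality, and the second follows from Siu's criterion for bigness. See \cite[\S1.6 and Theorem 2.2.15]{lazarsfeld}, and \cite{dang} for arbitrary characteristic. A product of $b$ big and nef classes is positive.

A subgroup of $\Bir(V)$ is \emph{regularizable} if it acts by automorphisms on some projective variety birational to $V$.

\begin{theorem}\label{surfaces}
Let $V$ be a smooth projective surface over $k$.
\begin{enumerate}
\item If $G\leq\Bir(V)$ is finitely generated and the sequence $\deg g^r$ is bounded for each $g\in G$, then $G$ is regularizable.
\item If $g\in\Bir(V)$, then $\deg g^r$ grows exponentially, or $\langle g\rangle$ is regularizable, or $\pi\circ g=\bar g\circ\pi$ for a dominant rational map $\pi$ to a smooth projective curve $B$ and some $\bar g\in\Aut(B)$.
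\end{enumerate}
\end{theorem}

In (1), the degrees on $G$ are bounded by \cite{lpu}, and groups of bounded degree are regularizable by Weil's theorem; see \cite{yang}. Part (2) is due to Diller--Favre \cite{df}; see \cite{bc,oguiso} for arbitrary characteristic.

\subsection{The Cartier operator}
Let $K$ be a function field over a perfect field of characteristic $p$, with separating transcendence basis $t_1,\dots,t_n$. Write $dt/t=\bigwedge_i dt_i/t_i$. The Cartier operator $\Car$ on forms of top degree is the additive map given by
$$\Car(\varphi^p\,t^\alpha\,dt/t)=\begin{cases}\varphi\, t^{\alpha/p}\,dt/t&\text{if }\alpha\in p\Z^n,\\0&\text{otherwise,}\end{cases}\qquad(\varphi\in K,\ \alpha\in\Z^n).$$
It does not depend on the basis, so it commutes with automorphisms of $K$. Its kernel consists of the exact forms. In local parameters at a smooth closed point, it is computed term by term on power series. See \cite[\S1.3]{bk}.

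\section{Proof of Theorem \ref{main}}\label{sect:3}
\subsection{Explicit systems}
Schemes and morphisms are given by affine charts over a finitely presented domain, as in \cite[Section 3.1]{whang}. A rational map is given by a morphism on an open set, and a constructible map by a partition and morphisms on its pieces. We may therefore assume that $k$ is an algebraic closure of an explicit finitely generated field.

We use the standard algorithms of effective algebraic geometry without further comment. They compose and compare maps, and they test whether a map is birational or an isomorphism. They also compute images, closures, domains of definition, primary decompositions, normalizations and intersection numbers. An object that is known to exist, and whose defining properties can be verified, can be found by exhaustive search. If $\langle S\rangle$ is finite, we discover this by listing composites until no new ones appear. The problem is thus to recognize infinite categories.

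\subsection{Reduction to groups}
By a \emph{question} we mean an explicit finitely generated group $G\leq\Bir(V)$, with $V$ irreducible, of which we ask whether it is finite.

\begin{proposition}\label{reduction}
There is a procedure which, given an explicit system $S$, asks finitely many questions $G\leq\Bir(V)$ and uses the answers to decide whether $\langle S\rangle$ is finite. Every question has the following properties.
\begin{enumerate}
\item $V$ is a point, or $\dim V$ is at most the dimension of some object of $S$.
\item If $S$ has type \textup{(S)}, then $V$ is a point or a closed subvariety of an object, and $G\leq\Aut(V)$.
\item If $\langle S\rangle$ is finite and tame, then so is $G$.
\end{enumerate}
\end{proposition}

The proof uses three lemmas. The first follows \cite[Lemmas 2.4 and 3.1]{whang}.

\begin{lemma}\label{dominant}
Proposition \ref{reduction} holds for systems of type \textup{(R)}. Each $V$ is an object of $S$, and $G\leq\Aut(V)$ if all arrows of $S$ are morphisms.
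\end{lemma}

\begin{proof}
An arrow joining distinct path-components occurs at most once in any path. So $\langle S\rangle$ is finite if and only if each path-component generates a finite category, and we may assume there is only one.

Suppose $\langle S\rangle$ is finite, and let $f$ be an arrow. Choose a path $h$ such that $hf$ is an endomorphism. Dominant maps can be cancelled on the right, so a positive power of $hf$ is the identity. Thus $f$ has a left inverse $u$ in $\langle S\rangle$, and $fuf=f$ gives $fu=\id$.

We may therefore answer ``infinite'' unless all arrows are birational. If all arrows are morphisms, we answer ``infinite'' unless they are isomorphisms. In the remaining case, fix an object $V$ and a path $t_W$ from $V$ to each object $W$, with $t_V=\id$. Let $G$ be generated by the maps $t_{W'}^{-1}ft_W$, for the arrows $f:W\dashrightarrow W'$. The groupoid generated by $S$ is finite if and only if $G$ is. It contains $\langle S\rangle$, and it equals $\langle S\rangle$ when the latter is finite. So it suffices to ask about $G$.
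\end{proof}

Next let $M$ be the monoid generated by a finite set $\Sigma$ of constructible self-maps of a variety $X$ of dimension $d$. Let $X_1,\dots,X_m$ be the irreducible components of dimension $d$. Choose a closed set $E\subset X$ of dimension less than $d$ that contains the other components and the intersections $X_i\cap X_j$ for $i\neq j$, such that each $f\in\Sigma$ restricts to a morphism $f_i$ on each $X_i\setminus E$. Let $T$ be the system of type (R) whose objects are the $X_i$ and whose arrows are those $f_i$ that dominate some $X_j$.

\begin{lemma}\label{descent}
If $M$ is finite, or finite and tame, then so is $\langle T\rangle$. If $\langle T\rangle$ is finite, one can compute an $M$-stable constructible set $Z\subset X$ of dimension less than $d$ with the following property. For every $M$-stable set $Z'\supseteq Z$, the monoid $M$ is finite if and only if its restriction $M|_{Z'}$ is finite.
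\end{lemma}

\begin{proof}
Each arrow of $\langle T\rangle$ agrees with an element of $M$ on a dense open subset of its source. This gives the first assertion.

Suppose $\langle T\rangle$ is finite. Let $E'$ be the union of $E$, the sets $f(E)$ for $f\in\Sigma$, and the images of those $f_i$ that are not arrows of $T$. Put
$$Z=E'\cup\bigcup_{\delta\in\langle T\rangle}\delta(E'\cap\dom\delta).$$
This is constructible of dimension less than $d$. To see that it is stable, let $y\in Z$ and $f\in\Sigma$. We have $f(y)\in E'$ unless $y\in X_i\setminus E$ and $f_i$ is an arrow. In that case $X_i$ is the only component containing $y$. Hence $y=\delta(x)$ for some $\delta$ with target $X_i$, possibly the identity, and some $x\in E'\cap\dom\delta$. Then $x\in\dom(f_i\delta)$ and $f(y)=(f_i\delta)(x)\in Z$.

Suppose now that $M|_{Z'}$ is finite. Partition each $X_i\setminus E$ into finitely many sets according to which arrows $\delta\in\langle T\rangle$ with source $X_i$ are defined at a point and send it into $E$. Fix one of these sets $P$, and apply the letters of a word $w$ to $P$ one at a time.

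Assume that the letters applied so far agree on $P$ with some $\delta\in\langle T\rangle$ defined on $P$. This holds at the start, with $\delta=\id$. Let $X_j$ be the target of $\delta$, and let $f$ be the next letter. The set $\delta(P)$ is contained in $E$ or disjoint from it. If it is disjoint from $E$ and $f_j$ is an arrow, we continue with $f_j\delta$. Otherwise $f\delta(P)\subseteq E'\subseteq Z'$. It follows that $w|_P$ has the form $\delta|_P$ or $\mu f\delta|_P$, with $\delta\in\langle T\rangle$, $f\in\Sigma$ and $\mu\in M|_{Z'}$. So there are finitely many possibilities for $w|_P$. The same holds for $w|_E$, since $E\subseteq Z'$. Hence $M$ is finite. The converse is clear.
\end{proof}

\begin{lemma}\label{nilpotent}
Let $M$ be an explicit finitely generated monoid of endomorphisms of a separated $k$-scheme $X$ of finite type. If the image of $M$ in $\End(X_\red)$ is finite, then one can decide whether $M$ is finite.
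\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $k(t_1,\dots,t_{\dim X})$. Choose an $\Omega$-point of $X$ over each associated point, and let $\mathcal Q\subset X(\Omega)$ be the union of the $M$-orbits of these points. It is finite, since $\Omega$-points factor through $X_\red$. Write $\xi(y)\in X$ for the point under $y$, and put $P=\xi(\mathcal Q)$.

From primary decompositions of the zero ideal in affine charts, compute $e$ such that
$$\Ocal_X(U)\to\prod_{\xi\in P\cap U}R_\xi,\qquad R_\xi=\Ocal_{X,\xi}/\mfrak_\xi^e,$$
is injective for every open set $U$. Let $R=\prod_{\xi\in P}R_\xi$, with radical $J$. Each $w\in M$ induces a $k$-algebra endomorphism $w^*$ of $R$, through the maps $R_{w(\xi)}\to R_\xi$. By the choice of $e$, the morphism $w$ is determined by $w_\red$ and $w^*$. It therefore suffices to decide whether $M^*=\{w^*:w\in M\}$ is finite.

Write $\gr$ for the graded ring associated to the powers of the radical. The monoid $M$ acts $\Omega$-linearly, on the right, on the finite-dimensional space
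$$\bigoplus_{y\in\mathcal Q}\gr R_{\xi(y)}\otimes_{\kappa(\xi(y)),\,y}\Omega,$$
and $\gr R$ embeds equivariantly in this space. By Theorem \ref{linear} we can decide whether this action has finite image. If it does not, $M$ is infinite.

Suppose it does. Let $A\subseteq\End_k(R)$ be the $k$-span of $M^*$, and let $I\subseteq A$ be the ideal of operators that vanish on $\gr R$. Then $A$ is a finitely generated algebra, $A/I$ is finite-dimensional, and $I^e=0$. An ideal of finite codimension in a finitely generated algebra is finitely generated as a left ideal. So each $I^j/I^{j+1}$ is a finitely generated $A/I$-module, and $\dim_kA<\infty$.

The ring $R$ is a localization of a finitely generated $k$-subalgebra. The $M^*$-orbits of generators of this subalgebra span a finite-dimensional space $W$. We compute $W$ by applying the generators of $M^*$ until the span stops growing. Since $M^*$ acts faithfully on $W$, a second use of Theorem \ref{linear} finishes the proof.
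\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
By Lemma \ref{dominant}, we may assume $S$ has type (S) or (C). Let $X$ be the disjoint union of the objects and one extra point $*$. Extend each arrow to $X$ by sending the complement of its source to $*$, and let $M$ be the monoid generated by the extensions. An element of $M$ is the identity, the constant map to $*$, or the extension of an arrow of $\langle S\rangle$. Hence $M$ is finite, or finite and tame, exactly when $\langle S\rangle$ is.

For type (C), apply Lemma \ref{dominant} to $T$. If $\langle T\rangle$ is infinite, so is $M$. Otherwise replace $M$ by $M|_Z$ using Lemma \ref{descent}, and regard $Z$ as a disjoint union of locally closed subvarieties. The dimension drops at each step, so the process ends.

For type (S), do the same on $X_\red$, but restrict to the closure $Z'$ of $Z$. This closure is stable because $M$ acts by morphisms. The arrows of $T$ are now morphisms between closed subvarieties, which gives (2). In this way we decide whether $M$ has finite image in $\End(X_\red)$, and Lemma \ref{nilpotent} does the rest. Properties (1) and (3) are preserved at every step.
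\end{proof}

\subsection{Decidability of tame finiteness}\label{sect:3.3}
Let $G\leq\Bir(V)$ be generated by a finite symmetric set $\Sigma$. Descend $V$ and $\Sigma$ to a finitely generated field $k_0\subset k$. Then $G$ acts faithfully on the function field $K$ of the resulting variety over $k_0$.

Choose an integral affine scheme $\Xcal$ with function field $K$ that is smooth over $\Z$ in characteristic zero, and smooth over $\F_p$ in characteristic $p$. Let $n$ be its relative dimension. If $n=0$ then $\Aut(K)$ is finite, so we assume $n\geq1$. Choose a dense open set $U\subseteq\Xcal$ on which each $s\in\Sigma$ is an open immersion into $\Xcal$.

In characteristic zero, choose an odd prime $p$ such that $Y=\Xcal\otimes\F_p$ is nonempty and $U\cap Y$ is dense in $Y$. All large primes have this property. In characteristic $p$, put $Y=\Xcal$.

\begin{definition}
For a closed point $x\in Y$, let $G_x\leq G$ be the stabilizer of the subring $\Ocal_x=\Ocal_{\Xcal,x}$ of $K$. Given $e\geq2$, an element $g\in G$ is \emph{$e$-flat} if, for some closed point $x\in Y$, it lies in $G_x$ and acts trivially on $\Ocal_x/\mfrak_x^e$.
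\end{definition}

Given $g$ and $x$, this condition can be verified by applying $g^{\pm1}$ to generators of the coordinate ring of $\Xcal$. So we can search for $e$-flat elements. The next lemma is a local form of the argument of Minkowski and Bass--Lubotzky \cite{bl}.

\begin{lemma}\label{minkowski}
Let $g$ be a $2$-flat element of finite order. In characteristic $p$, its order is a power of $p$. In characteristic zero, $g=1$.
\end{lemma}

\begin{proof}
We may assume $g$ has prime order $\ell$. Let $x$ be a point at which $g$ is $2$-flat, and write $\mfrak=\mfrak_x$. Then $(g-1)\mfrak^i\subseteq\mfrak^{i+1}$ for all $i\geq0$. Choose $a\in\Ocal_x$ and $i$ with $ga-a\in\mfrak^i\setminus\mfrak^{i+1}$. We have $0=g^\ell a-a\equiv\ell(ga-a)\bmod\mfrak^{i+1}$, so $\ell=p$.

In characteristic zero, consider the $g$-stable ring $B=\Ocal_x[\mfrak/p]$. By smoothness, the $\mfrak$-adic order is a valuation taking the value $1$ at $p$. It is nonnegative on $B$, so $\bigcap_jp^jB=0$. Since $\mfrak^2\subseteq p^2B$, the element $g$ acts trivially on $B/pB$. We can thus write $g=1+p^j\Phi$, where $j\geq1$ and $\Phi$ is an additive endomorphism of $B$ with $\Phi(B)\not\subseteq pB$. As $p$ is odd, $g^p\equiv1+p^{j+1}\Phi\bmod p^{j+2}$. This contradicts $g^p=1$.
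\end{proof}

\begin{proposition}\label{flat}
If $G$ is infinite, then it contains a nontrivial $e$-flat element for every $e\geq2$.
\end{proposition}

\begin{proof}
Suppose that for some $e$ there is none. Then each $G_x$ embeds in the automorphism group of the finite ring $\Ocal_x/\mfrak_x^e$. This ring is generated by $n+2$ elements, and its length is bounded in terms of $n$ and $e$. Hence there is a constant $\gamma=\gamma(n,e)$ such that
\begin{equation}\label{stabilizer}
|G_x|\leq|\kappa(x)|^\gamma\qquad\text{for all closed points }x\in Y.
\end{equation}

Represent each $g\in G$ by a shortest word in $\Sigma$. Let $U_g\subseteq\Xcal$ be the open set of points at which the letters can be applied successively, each at a point of $U$. Then $g$ is an open immersion on $U_g$, and $U_g\cap Y$ is dense in $Y$. In particular, $G$ permutes the geometric components of $Y$ birationally. Fix one such component $Y_0$, defined over $\F_q$.

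We first show that $G$ is torsion. Any element has a positive power $g$ preserving $Y_0$. By Theorem \ref{hrushovski}, there is a geometric point $y$ of $Y_0$ lying in $U_g$ such that $g(y)$ is a Galois conjugate of $y$. So $g\in G_x$, where $x$ is the closed point under $y$, and $g$ has finite order.

We next show that $G$ has polynomial growth. By the Lang--Weil estimates \cite{lw}, there is $c\geq1$ such that all large powers $Q$ of $q$ satisfy
$$\tfrac12Q^n\leq|Y(\F_Q)|\leq cQ^n,\qquad|(Y\setminus U)(\F_Q)|\leq cQ^{n-1}.$$
Let $B_r\subset G$ be the ball of large radius $r$, and choose $Q$ with $4cr\leq Q<4cqr$. Each letter is injective on $U(\F_Q)$. So for $g\in B_r$, at most $rcQ^{n-1}\leq Q^n/4$ points of $Y(\F_Q)$ lie outside $U_g$. The number of pairs $(g,y)$ with $g\in B_r$ and $y\in U_g(\F_Q)$ is therefore at least $|B_r|Q^n/4$.

On the other hand, fix $y,y'\in Y(\F_Q)$, and let $x$ be the closed point under $y$. The elements $g$ with $y\in U_g(\F_Q)$ and $g(y)=y'$ lie in one coset of $G_x$. By \eqref{stabilizer},
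$$|B_r|Q^n/4\leq c^2Q^{2n+\gamma}.$$
Thus $|B_r|=O(r^{n+\gamma})$, and $G$ is finite by Theorem \ref{gromov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Run the procedure of Proposition \ref{reduction}. For each question $G$, list the elements of $G$ and, in parallel, search for a nontrivial $2$-flat element. One of the two searches ends, by Proposition \ref{flat}.

If a nontrivial $2$-flat element is found, then $G$ is not a finite tame group, by Lemma \ref{minkowski}. Hence $\langle S\rangle$ is not a finite tame category, and we stop. Otherwise $G$ is finite, and the procedure continues. If it reaches its end, we know whether $\langle S\rangle$ is finite. When it is, we read off tameness from its multiplication table.
\end{proof}

\section{Proofs of Theorems \ref{wild} and \ref{degree}}\label{sect:4}
\subsection{Degrees in finite groups}
A finite group preserves an ample class on some model. We have no bound for the complexity of that class, so we use inequalities from which its size cancels.

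\begin{proof}[Proof of Theorem \ref{degree}]
We may assume $n\geq2$. Let $W\subseteq V^G$ be the closure of the image of $v\mapsto(g(v))_{g\in G}$. The group $G$ acts on $W$ by permuting the coordinates. Let $H_g$ be the pullback of $H$ by the coordinate indexed by $g$. The classes $H_g$ are big and nef, and $G$ permutes them transitively. Their sum $L$ is ample and invariant. So the positive numbers $e_b=(H_g^bL^{n-b})$ do not depend on $g$. For $1\leq b\leq n$, put
$$N_b(u,v)=(H_uH_v^{b-1}L^{n-b})/e_b\qquad(u,v\in G).$$
Then $N_1(u,v)=1$, $N_b(u,u)=1$ and $N_n(u,v)=\deg(uv^{-1})$. Applying \eqref{siu} on $W$ with $x=H_u$ and $y=H_v$ gives
\begin{equation}\label{adjacent}
N_b(u,v)\leq nD\qquad\text{whenever }uv^{-1}\in\Sigma.
\end{equation}

We claim that for $2\leq b\leq n$, all $u,v,w\in G$ and all $\lambda>0$,
\begin{equation}\label{exchange}
N_b(u,w)\leq(1+1/\lambda)^{b-1}\bigl(N_b(u,v)+\lambda N_{b-1}(u,v)N_b(v,w)\bigr).
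\end{equation}
Write $[x_1\cdots x_b]=(x_1\cdots x_bL^{n-b})$. By Bertini's theorem, this is a positive multiple of the intersection product on an irreducible subvariety of dimension $b$. Hence it satisfies \eqref{kt} and \eqref{siu}. Put
$$a_j=[H_uH_v^{b-1-j}L^j],\qquad\sigma=\frac{a_1}{e_{b-1}},\qquad\rho=\frac{a_0}{e_{b-1}},\qquad P=\lambda\sigma H_v+\rho L.$$
The sequence $a_0,\dots,a_{b-1}$ is positive, and it is log-concave by \eqref{kt}. So $a_j\leq a_0(\sigma/\rho)^j$. Expanding the powers of $P$, we obtain
\begin{align*}
[H_uP^{b-1}]&\leq a_0\sigma^{b-1}(\lambda+1)^{b-1},\\
[P^b]&\geq b(\lambda\sigma)^{b-1}\rho\,e_{b-1}=b(\lambda\sigma)^{b-1}a_0.
\end{align*}
Now \eqref{siu}, with $x=H_u$ and $y=P$, gives
\begin{align*}
[H_uH_w^{b-1}]&\leq(1+1/\lambda)^{b-1}[PH_w^{b-1}]\\
&=(1+1/\lambda)^{b-1}\bigl(\lambda\sigma[H_vH_w^{b-1}]+a_0\bigr).
\end{align*}
Since $\sigma=N_{b-1}(u,v)$ and $a_0=e_bN_b(u,v)$, division by $e_b$ proves \eqref{exchange}.

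Choose $g=g_0,g_1,\dots,g_r=1$ with $g_tg_{t+1}^{-1}\in\Sigma$, and put $m_b=\max_tN_b(g,g_t)\geq1$. Apply \eqref{exchange} with $\lambda=nr$ to the triples $(g,g_t,g_{t+1})$ in turn. Using \eqref{adjacent} and $(1+\frac1{nr})^{(b-1)r}<3$, we find
$$m_b\leq3(1+n^2Dr^2m_{b-1})\leq4n^2Dr^2m_{b-1}.$$
As $m_1=1$ and $\deg g\leq m_n$, the theorem follows.
\end{proof}

In the rest of this section, $k$ has characteristic $p>0$.

\subsection{Proper varieties}
We begin with a lemma on divisor classes.

\begin{lemma}\label{picard}
Let $\Ucal$ be an explicit smooth irreducible variety over $\F_p$. Then $\Pic(\Ucal)_\Q$ is finite-dimensional, and the linear relations among the classes of given divisors can be computed.
\end{lemma}

\begin{proof}
By de Jong's theorem \cite{dejong}, there are a smooth irreducible projective variety $Y$ over $\F_p$, an open set $Y^\circ\subseteq Y$, and a proper, surjective, generically finite morphism $\pi:Y^\circ\to\Ucal$. These can be found by search, since properness of $\pi$ means that its graph is closed in $Y\times\Ucal$. The map $\pi^*$ is injective on $\Pic(\Ucal)_\Q$, because $\pi_*\pi^*=\deg\pi$.

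The space $\Pic(Y^\circ)_\Q$ is the quotient of $\Pic(Y)_\Q$ by the span of the prime divisors $B_j$ contained in $Y\setminus Y^\circ$. Over a finite field, numerically trivial line bundles are torsion. So $\Pic(Y)_\Q$ is the finite-dimensional space of numerical classes.

Divisors $D_1,\dots,D_m$ on $\Ucal$ have dependent classes if and only if a nontrivial integral combination of them is principal. They have independent classes if and only if there are $1$-cycles $C_1,\dots,C_m$ on $Y$, orthogonal to all $B_j$, such that $\det(\overline{\pi^*D_i}\cdot C_l)\neq0$. We search for both kinds of witness in parallel. This decides independence, and it produces a relation when there is one.
\end{proof}

\begin{proposition}\label{proper}
Finiteness is decidable for explicit finitely generated groups $G\leq\Aut(V)$, where $V$ is an irreducible proper variety over $k$.
\end{proposition}

\begin{proof}
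Replace $V$ by its normalization, and let $V^\circ$ be the smooth locus. Spread out $V^\circ$, the generators and their inverses over a smooth finitely generated $\F_p$-subalgebra of $k$. We obtain an action of $G$ on a smooth irreducible variety $\Ucal$ over $\F_p$, whose base change from that subalgebra to $k$ is $V^\circ$.

Choose an effective divisor $D$ on $\Ucal$ that bounds the poles of a set of generators of the function field. By Lemma \ref{picard}, we can compute the span of the orbit of $D$ in $\Pic(\Ucal)_\Q$ and the action of $G$ on it. By Theorem \ref{linear}, we can decide whether this representation has finite image. If it does not, $G$ is infinite.

Otherwise let $g_1=1,\dots,g_m$ represent the elements of the image. The class of $\sum g_i^*D$ in $\Pic(\Ucal)_\Q$ is invariant. So there is a positive multiple $D'$ of this divisor such that $s^*D'-D'$ is principal for every generator $s$. The space $W=H^0(V^\circ,\Ocal(D'))\subset k(V)$ is finite-dimensional, since $V$ is normal and proper. It contains $1$, it generates the field $k(V)$, and for each generator $s$ it satisfies $s^*W=u_sW$ with $u_s\in k(V)^\times$. We can therefore find a finite-dimensional space $W$ with these three properties by search.

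For each $g\in G$ we then have $g^*W=u_gW$. The function $u_g$ is unique up to $k^\times$, since $uW=W$ forces $u$ to be algebraic over $k$. So $g\mapsto u_g^{-1}g^*$ is an anti-homomorphism $G\to\PGL(W)$. It is injective because $W$ contains $1$ and generates $k(V)$. We conclude by applying Theorem \ref{linear} in $\PGL(W)\leq\GL(\End W)$.
\end{proof}

Together with Proposition \ref{reduction}, this decides finiteness for all systems of proper schemes. It also answers every question with $\dim V\leq1$, because the birational maps of a smooth projective curve are automorphisms.

\subsection{Surfaces}
\begin{proposition}\label{dim2}
Finiteness is decidable for explicit finitely generated groups $G\leq\Bir(V)$ with $\dim V=2$.
\end{proposition}

\begin{proof}
Replace $V$ by a smooth projective model. We first show that we can decide whether an element $g$ has finite order, once we are given a projective model on which $g$ is an automorphism, or a map $\pi:V\dashrightarrow B$ as in Theorem \ref{surfaces}(2).

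The first case is covered by Proposition \ref{proper}. In the second, decide whether $\bar g$ has finite order. If it does not, neither does $g$. If $\bar g^m=1$, then $g^m$ is an automorphism of the function field $k(V)$ of one variable over $k(B)$. It is thus an automorphism of a projective curve over $k(B)$, which we find by search. After base change to an algebraic closure of $k(B)$, the case of proper schemes applies.

Now run the following in parallel.
\begin{enumerate}
\item List the elements of $G$, and answer ``finite'' if the list closes up.
\item Search for a word violating the bound of Theorem \ref{degree}, and answer ``infinite'' if one is found.
\item Search for a projective model on which $G$ acts by automorphisms, and then answer by Proposition \ref{proper}.
\item Enumerate the elements $g$ together with data as in the first paragraph, and answer ``infinite'' if one of them has infinite order.
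\end{enumerate}
Any answer is correct. If $G$ is finite, (1) ends. If the sequence $\deg g^r$ is bounded for each $g\in G$, then (3) ends by Theorem \ref{surfaces}(1). Otherwise some $g$ has unbounded degrees, and hence infinite order. Then (2) or (4) ends, by Theorem \ref{surfaces}(2).
\end{proof}

\subsection{Non-exact volume forms}
We return to the notation of Section \ref{sect:3.3}. Thus $\Xcal$ is smooth of dimension $n$ over $\F_p$, with function field $K$. An invariant non-exact form makes up for the failure of Minkowski's argument in characteristic $p$. The proof uses the classical fact that the Cartier operator commutes with the trace.

\begin{lemma}\label{cartier}
Let $\Theta$ be a $G$-invariant rational $n$-form on $\Xcal$. Suppose that $\Theta$ and $\Car\Theta$ are regular and nowhere zero on $\Xcal$. Then an $(n+2)$-flat element of finite order is trivial.
\end{lemma}

\begin{proof}
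Otherwise, by Lemma \ref{minkowski}, some $g$ of order $p$ is $(n+2)$-flat at a closed point $x$. Let $\nu$ be the $\mfrak_x$-adic valuation of $K$, and put
$$\tau=\min_{\varphi\in K^\times}\nu(g\varphi/\varphi-1).$$
Flatness gives $\nu(g\varphi/\varphi-1)\geq n+1$ for nonzero $\varphi\in\Ocal_x$, and hence for quotients of such elements. So $\tau\geq n+1$.

Choose local parameters $t_1,\dots,t_n$ at $x$, and set $\nu(\varphi\,dt_1\wedge\dots\wedge dt_n)=\nu(\varphi)+n$. Every rational $n$-form $\eta$ satisfies
\begin{equation}\label{orders}
\nu((g-1)\eta)\geq\nu(\eta)+\tau,\qquad\nu(\Car\eta)\geq\nu(\eta)/p.
\end{equation}
The first inequality holds because $gt_i-t_i\in\mfrak_x^{\tau+1}$, so that the Jacobian of $g$ lies in $1+\mfrak_x^\tau$. For regular $\eta$, the second follows from the power series formula for $\Car$. The general case follows on multiplying $\eta$ by a $p$-th power.

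Let $\varphi$ attain the minimum $\tau$. Modulo higher powers of $g-1$, the operator $g^i-1$ equals $i(g-1)$. So $\nu(g^i\varphi-\varphi)=\nu(\varphi)+\tau$ for $0<i<p$, and the element
$$a=\varphi^{p-1}\Big/\prod_{i=1}^{p-1}(\varphi-g^i\varphi)$$
has $\nu(a)=-(p-1)\tau$. Write $\Tr=1+g+\dots+g^{p-1}=(g-1)^{p-1}$. Lagrange interpolation at the $p$ distinct conjugates of $\varphi$ gives $\Tr a=1$. Therefore
$$\Car\Theta=\Car(\Tr(a\Theta))=(g-1)^{p-1}\Car(a\Theta).$$
Since $\nu(\Theta)=\nu(\Car\Theta)=n$, the inequalities \eqref{orders} give
$$n\geq(p-1)\tau+\frac{n-(p-1)\tau}{p}.$$
This says that $(p-1)\tau\leq n$, which contradicts $\tau\geq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
In cases (a) and (b), Propositions \ref{proper} and \ref{dim2} answer all the questions asked in Proposition \ref{reduction}.

In case (c), find by search a form $\theta$ of top degree with $\Car\theta\neq0$ and finite orbit. Replace $G$ by the stabilizer of $\theta$, whose generators are computed by Schreier's lemma. Choose $k_0$ in Section \ref{sect:3.3} so that $\theta$ is defined over it.

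Let $t$ be a separating transcendence basis of $K/k_0$, and let $u$ be one of $k_0/\F_p$. Write
$$\theta=\varphi\,dt/t,\qquad\varphi=\sum_{\alpha,\beta}\varphi_{\alpha\beta}^p\,t^\alpha u^\beta,$$
with $\varphi_{\alpha\beta}\in K$ and all exponents in $\{0,\dots,p-1\}$. Over $k$ we have $\Car\theta=\sum_\beta\varphi_{0\beta}u^{\beta/p}\,dt/t$. So $\varphi_{0\beta}\neq0$ for some $\beta$. Consider the form
$$\Theta=\varphi\,u^{-\beta}\,(dt/t)\wedge(du/u),$$
of top degree over $\F_p$. It is $G$-invariant because $G$ fixes $\theta$ and acts trivially on $k_0$. Moreover $\Car\Theta=\varphi_{0\beta}\,(dt/t)\wedge(du/u)\neq0$.

Choose $\Xcal$ small enough for Lemma \ref{cartier} to apply. By that lemma and Proposition \ref{flat}, the group $G$ is infinite if and only if it contains a nontrivial $(n+2)$-flat element. We search for such an element while listing the elements of $G$.
\end{proof}

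\section{A dynamical corollary}\label{sect:5}
The induction of Lemma \ref{descent} also recovers the finiteness of a monoid from that of its orbits.

\begin{proof}[Proof of Corollary \ref{orbits}]
Constructible maps extend to $\Omega$-points, compatibly with composition, so a finite monoid has finite orbits. Conversely, suppose all orbits in $X(\Omega)$ are finite. We argue by induction on $\dim X$, with the notation of Lemma \ref{descent}.

Choose a point of $X_i(\Omega)$ over the generic point of $X_i$. An arrow of $\langle T\rangle$ with source $X_i$ is determined by its value at this point, and that value lies in the $M$-orbit of the point. Hence $\langle T\rangle$ is finite. The monoid $M|_Z$ is finite by the inductive hypothesis, so $M$ is finite by Lemma \ref{descent}. The assertion on decidability follows from Theorems \ref{main} and \ref{wild}(b).
\end{proof}

\end{document}
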